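\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\low}{low}

\title{Profinite flexibility of Coxeter groups and right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

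\begin{abstract}
We show that almost every right-angled Coxeter group contains infinitely many pairwise non-isomorphic finitely generated subgroups with the same profinite completion as the whole group. The same holds for explicit Gromov-hyperbolic Coxeter groups. For right-angled Artin groups we obtain a classification: all finite index subgroups are Grothendieck rigid if and only if the defining graph is chordal, and otherwise some finite index subgroup has infinite profinite genus. The main tool is a criterion for Grothendieck pairs in which finite generation of a kernel is replaced by an argument from computability theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
In 1970 Grothendieck \cite{Gro} asked whether a homomorphism of finitely presented residually finite groups must be an isomorphism if it induces an isomorphism of profinite completions. The question belongs to the wider problem of deciding which groups are determined by their finite quotients. This paper concerns that problem for two standard families. Let $\Gamma$ be a finite simplicial graph. The \emph{right-angled Artin group} and the \emph{right-angled Coxeter group} of $\Gamma$ are
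\[A_\Gamma=\langle V(\Gamma)\mid [u,v]\text{ for }\{u,v\}\in E(\Gamma)\rangle,\qquad W_\Gamma=A_\Gamma/\langle\!\langle v^2 : v\in V(\Gamma)\rangle\!\rangle .\]

Let $G$ be finitely generated and residually finite. Its \emph{genus} is the set of isomorphism classes of finitely generated residually finite groups $H$ with $\widehat H\cong\widehat G$, and $G$ is \emph{profinitely rigid} if the genus has one element. A \emph{Grothendieck subgroup} of $G$ is a finitely generated proper subgroup $P$ whose inclusion induces an isomorphism $\widehat P\to\widehat G$. If there is none, then $G$ is \emph{Grothendieck rigid}. Write $d(P)$ for the minimal number of generators of $P$. At the other extreme, we call $G$ \emph{strongly flexible} if it has Grothendieck subgroups $P$ with $d(P)$ arbitrarily large. Such a group has infinite genus.

Corson, Hughes, M\"oller and Varghese \cite{CHMV} asked whether Coxeter groups are profinitely rigid, both amongst themselves and in the absolute sense above. The earlier results closest to ours are the following.
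\begin{enumerate}
\item Every $W_\Gamma$ is determined by its finite quotients amongst Coxeter groups \cite{CHMV}; see also \cite{KW}. Hughes, M\"oller and Varghese \cite{HMV} proved this for many further families, and showed that properties such as hyperbolicity are profinite invariants amongst Coxeter groups.
\item Affine Coxeter groups \cite{CHMV2} and certain hyperbolic triangle groups \cite{BMRS} are profinitely rigid in the absolute sense.
\item Platonov and Tavgen' \cite{PT} found Grothendieck subgroups in products of free groups. Their method was developed by Bass--Lubotzky \cite{BL}, by Bridson--Grunewald \cite{BG}, who answered Grothendieck's question, and by Bridson \cite{Bri}. Together with the Rips construction it produces specially built hyperbolic groups which are not Grothendieck rigid.
\item By the same method, the direct square of a free product of four groups of order two has infinite genus, and some irreducible right-angled Coxeter groups are not profinitely rigid \cite{CHMV}.
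\item Finitely generated $3$-manifold groups are Grothendieck rigid \cite{LR,Sun}, and so are ascending HNN extensions of finitely generated free groups \cite{JL}.
\end{enumerate}
These results leave open whether the examples in (4) are the exception or the rule, and whether they depend on the presence of direct products.

\subsection*{Flexibility}
We show that flexibility is the rule, and that direct products are not needed.

\begin{thmx}\label{A}
The groups $W_\Gamma$ and $A_\Gamma$ are strongly flexible, and hence have infinite genus, for the following graphs $\Gamma$:
\begin{enumerate}
\item almost every graph; more precisely, for each fixed $0<p<1$, the random graph $G(n,p)$ with probability tending to $1$ as $n\to\infty$ (Proposition~\ref{random});
\item every $d$-regular bipartite graph with $d\geq1500$ and second eigenvalue less than $d/8$ (Proposition~\ref{expander});
\item for each prime $q\geq7$, an explicit graph with $12q$ vertices and no $4$-cycles (Proposition~\ref{explicit}).
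\end{enumerate}
In particular, there is a Gromov-hyperbolic Coxeter group of rank $84$ with infinite genus.
\end{thmx}

Here $G(n,p)$ has $n$ vertices, and each pair of them spans an edge independently with probability $p$. The second eigenvalue is the second largest eigenvalue of the adjacency matrix. Item (2) covers the incidence graphs of all projective planes of order at least $1499$, whose Coxeter groups are hyperbolic. We know of no hyperbolic Coxeter group of infinite genus in the literature. By \cite{CHMV}, none of the infinitely many other groups in the genus of $W_\Gamma$ is a Coxeter group.

\subsection*{Right-angled Artin groups}
Once finite index subgroups are allowed, we can say exactly which right-angled Artin groups are rigid. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{thmx}\label{B}
For a finite simplicial graph $\Gamma$ the following are equivalent:
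\begin{enumerate}
\item $\Gamma$ is chordal;
\item every finitely generated subgroup of $A_\Gamma$ is Grothendieck rigid;
\item every finite index subgroup of $A_\Gamma$ is Grothendieck rigid;
\item no finite index subgroup of $A_\Gamma$ is strongly flexible.
\end{enumerate}
\end{thmx}

Droms \cite{Dro} proved that (1) is equivalent to coherence of $A_\Gamma$, and Kazachkov \cite{Kaz} recently proved that it is equivalent to solvability of the subgroup membership problem. The implication from (4) to (1) is the case $G_v=\Z$ of the next theorem.

\begin{thmx}\label{C}
Let $\Gamma$ be a graph which is not chordal. There is an integer $N$ with the following property. Every graph product over $\Gamma$ of finitely presented residually finite groups, each infinite or of order at least $N$, has a strongly flexible subgroup of finite index.
\end{thmx}

Over a cycle of length at least five, large finite cyclic vertex groups give lattices in Bourdon's buildings, and large finite Coxeter groups give more hyperbolic Coxeter groups. The hypothesis on $\Gamma$ is necessary, since a graph product of finite groups over a chordal graph is virtually free and hence Grothendieck rigid.

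\subsection*{A criterion}
Call a finitely generated group \emph{inseparable} if every computable function from it to $\{0,1\}$ is constant; see Section~\ref{sec insep}.

\begin{thmx}\label{D}
Let $G$ be finitely presented, and let $M$ be a normal subgroup such that $G/M$ is inseparable and $H_2(G/M;\Z)=0$. Let $M\leqslant P\leqslant G$, where $P$ is finitely generated and $P/M$ has no non-trivial finite quotient. Then the inclusion induces an isomorphism $\widehat P\to\widehat G$.
\end{thmx}

When $M$ is finitely generated, the classical argument of \cite{PT,BL,BG} proves this assuming only that $G/M$ has no non-trivial finite quotient and $H_2(G/M;\Z)=0$. It also handles fibre products, using the direct product structure of $G$. Theorem~\ref{D} needs neither hypothesis. Inseparable groups go back to a construction of Miller \cite{Mil}; see also \cite{NS}. Recursively inseparable sets were used to study profinite completions, in a different way, by Bridson and Wilton \cite{BW}.

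We apply Theorem~\ref{D} as follows. Let $U$ be the free product of three groups of order two. If $G$ maps onto a finite index subgroup of $U\times U$, and the preimage of the diagonal is finitely generated, then $G$ is strongly flexible (Theorem~\ref{diagonal}). The Grothendieck subgroups are preimages of Mihailova's fibre products \cite{Mih}. Finite generation is proved with a height function, in the manner of Bestvina--Brady \cite{BB} and Jankiewicz--Norin--Wise \cite{JNW}. For Theorem~\ref{C} the map to $U\times U$ comes from a pair of tree decompositions of a subgraph of $\Gamma$.

\subsection*{Questions}
The subgroups in Theorem~\ref{A} are not finitely presented (Remark~\ref{notfp}), so we do not settle the first question below, which comes from \cite{CHMV}.
\emph{\begin{enumerate}
\item Is every right-angled Coxeter group profinitely rigid amongst finitely presented groups?
\item Is the right-angled Artin group of the pentagon itself Grothendieck rigid?
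\item Does some Coxeter group in which all products of two distinct generators have finite odd order contain a Grothendieck subgroup?
\end{enumerate}}

\subsection*{Structure of the paper}
Section~\ref{sec prelim} collects the results that we quote.

In Section~\ref{sec insep} we prove Theorem~\ref{D}, construct the inseparable groups to which it is applied, and deduce Theorem~\ref{diagonal}.

Section~\ref{sec fg} gives a test for finite generation of subgroups of graph products.

Theorem~\ref{A} is proved in Section~\ref{sec cox}, and Theorem~\ref{C} in Section~\ref{sec nonchordal}.

In Section~\ref{sec chordal} we treat chordal graphs and complete the proof of Theorem~\ref{B}.

\section{Preliminaries}\label{sec prelim}

\subsection{Graph products and tree decompositions}
Graphs $\Gamma$ are finite and simplicial, and we identify a set of vertices with the subgraph it induces. A set of vertices is \emph{independent} if it spans no edge. It is \emph{dominating} if every vertex outside it has a neighbour in it. Connected sets are non-empty.

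Given groups $G_v$ for $v\in V(\Gamma)$, the \emph{graph product} $G_\Gamma$ is the quotient of their free product in which $G_u$ commutes with $G_v$ whenever $u$ and $v$ are adjacent. It is finitely presented if the $G_v$ are, and it is residually finite if the $G_v$ are \cite{Gre}. For $S\subseteq V(\Gamma)$, killing the $G_v$ with $v\notin S$ retracts $G_\Gamma$ onto $G_S$. The group $W_\Gamma$ is hyperbolic if and only if $\Gamma$ has no induced $4$-cycle \cite{Mou}.

A \emph{tree decomposition} of $\Gamma$ is a finite tree $T$ with a non-empty subtree $T_v$ for each $v\in V(\Gamma)$, such that $T_u\cap T_v\neq\emptyset$ whenever $u$ and $v$ are adjacent. We call the vertices of $T$ \emph{nodes}. The \emph{bag} at a node $x$ is $\{v: x\in T_v\}$. By the Helly property of trees, a set of vertices lies in a bag if and only if its subtrees meet pairwise. Comparing presentations shows that $G_\Gamma$ is the fundamental group of a tree of groups over $T$, whose vertex groups are generated by the bags and whose edge groups are generated by the intersections of adjacent bags. A graph is chordal if and only if it has a tree decomposition whose bags are cliques \cite[\S12.3]{Die}.

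\subsection{Profinite completions}
An inclusion $P\leqslant G$ of finitely generated groups induces an isomorphism $\widehat P\to\widehat G$ if and only if restriction $\Hom(G,S)\to\Hom(P,S)$ is bijective for every finite group $S$. If $K$ is finitely generated, then $\widehat{K\rtimes\Z}=\widehat K\rtimes\widehat\Z$.

The next facts are used only in Section~\ref{sec chordal}. Items (1)--(3) are in \cite[Chapters 4 and 6]{Rib}. Item (4) holds because finitely generated abelian subgroups of $A_\Gamma$ are virtual retracts \cite{Min}.

\begin{prop}\label{proftrees}
The following statements hold.
\begin{enumerate}
\item Let $H=H_1*\dots*H_k*F$ be finitely generated and residually finite, with $F$ free. Then $\widehat H$ acts on a profinite tree with trivial edge stabilisers, whose non-trivial vertex stabilisers are the conjugates of the groups $\widehat{H_i}$.
\item In an action on a profinite tree with trivial edge stabilisers, a non-trivial element fixes at most one vertex.
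\item A profinite group acting freely on a profinite tree is projective. In particular it is not $\widehat\Z^2$.
\item If $\Z^2\leqslant H\leqslant A_\Gamma$, then the closure of $\Z^2$ in $\widehat H$ is $\widehat\Z^2$.
\end{enumerate}
\end{prop}

\subsection{\texorpdfstring{$\ell^2$}{L2}-Betti numbers}
These serve only to bound numbers of generators from below; see \cite[Chapter 6]{Luc} for the facts in this paragraph. Let $\caln$ be the von Neumann algebra of a group $B$. The dimension of $\caln$-modules is additive in exact sequences, and $b_i^{(2)}(K)=\dim H_i(K;\caln)$ for every subgroup $K\leqslant B$. We have $b_1^{(2)}(K)\leq d(K)$. If $K$ is infinite, then $b_0^{(2)}(K)=0$. If it is also finitely generated and virtually free, then $b_1^{(2)}(K)=-\chi(K)$.

\begin{lemma}\label{relators}
Let $Z$ be a finitely generated central subgroup of a group $Q$, with $B=Q/Z$ infinite. If $Q$ has a finite presentation with $r$ relators, then $b_2^{(2)}(B)\leq r$.
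\end{lemma}
\begin{proof}
Let $F$ be the free group of the presentation and let $R=\ker(F\to B)$. Since $H_2(F;\caln)=0$, the five-term exact sequence embeds $H_2(B;\caln)$ in $\caln\otimes_{\Z B}R^{\mathrm{ab}}$. The relators generate a submodule of $R^{\mathrm{ab}}$ whose quotient is $Z$, with trivial action. The dimension of $\caln\otimes_{\Z B}Z$ is at most $d(Z)\,b_0^{(2)}(B)=0$. Hence $\caln\otimes_{\Z B}R^{\mathrm{ab}}$ has dimension at most $r$.
\end{proof}

\section{Inseparable groups and applications}\label{sec insep}

\subsection{Computable functions on groups}
Let $Q$ be finitely generated. A function $\tau\colon Q\to\{0,1\}$ is \emph{computable} if an algorithm takes any word in a fixed finite generating set to the value of $\tau$ on the element it represents. This does not depend on the generating set, and we do not assume that $Q$ has solvable word problem. Put
\[I(Q)=\{g\in Q:\ \tau(xg)=\tau(x)\text{ for all }x\in Q\text{ and all computable }\tau\}.\]
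Thus $Q$ is inseparable if and only if $I(Q)=Q$.

\begin{lemma}\label{Ibasic}
Let $Q$ and $H$ be finitely generated groups.
\begin{enumerate}
\item $I(Q)$ is a normal subgroup of $Q$.
\item Every homomorphism $\theta\colon H\to Q$ maps $I(H)$ into $I(Q)$.
\item If $Q$ is inseparable, then so is $Q\times Q$, and $Q$ has no non-trivial finite quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $I(Q)$ is a subgroup. If $\tau$ is computable, then so are the functions $y\mapsto\tau(yh^{-1})$ on $Q$ and $y\mapsto\tau(x\theta(y))$ on $H$, for fixed $h,x\in Q$. This gives (1) and (2). The first claim of (3) follows from (2). For the second, the indicator function of a finite index normal subgroup is computable.
\end{proof}

\subsection{The criterion}
\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{Ibasic}, $G/M$ has no non-trivial finite quotient, so it is perfect, and $M$ surjects onto every finite quotient of $G$. Thus $P$ is dense in $\widehat G$. It remains to extend a given homomorphism $\rho\colon P\to S$ to $G$, where $S$ is finite. Put $M_1=M\cap\ker\rho$.

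We claim that $M_1$ is normal in $G$. Fix $m\in M_1$, and define $\tau\colon G\to\{0,1\}$ by setting $\tau(g)=1$ if and only if $\rho(gmg^{-1})=1$. This makes sense because $gmg^{-1}\in M\leqslant P$. The function $\tau$ is computable. Indeed, given a word for $g$, enumerate words in the generators of $P$, together with consequences of the relations of $G$, until a word equal to $gmg^{-1}$ appears; then evaluate $\rho$ on that word. Since $\ker\rho$ is normal in $P$, we have $\tau(m'g)=\tau(g)$ for all $m'\in M$. So $\tau$ descends to a computable function on $G/M$, and is therefore constant. As $\tau(1)=1$, the claim follows.

The rest is the classical argument. The group $\overline M=M/M_1$ is finite and normal in $\overline G=G/M_1$. Its centraliser has finite index, so it maps onto $G/M$, with central kernel $Z(\overline M)$. This central extension splits because $H_1(G/M;\Z)=H_2(G/M;\Z)=0$. Hence $\overline G=\overline M\times C$ for some $C\cong G/M$, and $P/M_1=\overline M\times C'$ with $C'\leqslant C$ and $C'\cong P/M$. The map $\rho$ factors through $P/M_1$ and is trivial on $C'$. It is therefore the restriction of the composite $G\to\overline M\times C\to\overline M\to S$.
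\end{proof}

\subsection{Examples generated by three involutions}
The next lemma is a version of Miller's construction \cite{Mil}, using a wreath product device of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{lemma}\label{miller}
There is a finitely presented acyclic group $H$ such that $I(H)$ contains an element $t$ of order two.
\end{lemma}
\begin{proof}
Choose disjoint recursively enumerable sets $S_0,S_1\subseteq\NN$ such that no recursive set contains $S_0$ and misses $S_1$. Write $a_i=[b^{-i}ab^i,c]$, and let
\[H_0=\langle a,b,c,t\mid t^2=1,\ a_i=1\ (i\in S_0),\ a_i=t\ (i\in S_1)\rangle .\]
To see that $t\neq1$, let $D$ be the dihedral group of order eight, and pick $x,y\in D$ with $[x,y]$ of order two. The relations hold in the unrestricted wreath product $D^\Z\rtimes\Z$ when $b$ is the appropriate shift, $a$ takes the value $x$ on $S_1$ and $1$ elsewhere, and $c$ and $t$ are supported at $0$ with values $y$ and $[x,y]$.

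If $\tau$ is computable and $\tau(gt)\neq\tau(g)$, then $\{i:\tau(ga_i)=\tau(g)\}$ is a recursive set which contains $S_0$ and misses $S_1$. So $t\in I(H_0)$. The group $H_0$ is finitely generated and recursively presented, so it embeds in a finitely presented group \cite{Hig}, which in turn embeds in a finitely presented acyclic group $H$ \cite{BDM}. Now apply Lemma~\ref{Ibasic}(2).
\end{proof}

\begin{prop}\label{Qgroups}
For every $r$ there is an infinite, finitely presented, inseparable group $Q$ with $H_2(Q;\Z)=0$, which is generated by three involutions and has no finite presentation with at most $r$ relators.
\end{prop}
\begin{proof}
Let $J=H_1*H_2$, where $H_i$ is a copy of the group $H$ of Lemma~\ref{miller} and $t_i\in H_i$ is the copy of $t$. Let $J'=\langle y'\rangle*\langle t_3\rangle\cong\Z*\Z/2$. For large $n$ choose elements $h_1,\dots,h_n$ of $(H_1\setminus\langle t_1\rangle)\cup(H_2\setminus\langle t_2\rangle)$, repetitions allowed, which generate $J$ together with $t_1,t_2$, and such that $h_1\in H_1$. Put $z=t_1t_2$, and for $1\leq j\leq n$ define
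\begin{align*}
y&=z^{2n+1},& s&=h_1t_2h_1^{-1},& w_j&=z^{2j}h_jz^{1-2j}&&\text{in }J,\\
&& s'&=t_3y'^{\,n+1}t_3y'^{\,-n-1}t_3,& w_j'&=t_3y'^{\,j}t_3y'^{\,j}t_3&&\text{in }J'.
\end{align*}
We check by ping-pong that $\langle y,s,w_1,\dots,w_n\rangle$ and $\langle y',s',w_1',\dots,w_n'\rangle$ are both the free product $E\cong\Z*\Z/2*F_n$ of the cyclic groups on the listed generators.

In the Bass--Serre tree of $J$, let $o_i$ be the vertex fixed by $H_i$, and let $\ell$ be the line preserved by $\langle t_1,t_2\rangle$. Let $Y_i$ be the set of vertices whose nearest point on $\ell$ is $o_i$. The sets $z^kY_i$, for $k\in\Z$ and $i=1,2$, are pairwise disjoint. An element of $H_i\setminus\langle t_i\rangle$ moves both edges of $\ell$ at $o_i$ off $\ell$, so it maps the complement of $Y_i$ into $Y_i$. It follows that $s$ maps the complement of $Y_1$ into $Y_1$. It also follows that, if $h_j\in H_i$, then every non-zero power of $w_j$ maps the complement of $z^{2j-1}Y_i\cup z^{2j}Y_i$ into that set. Finally, every non-zero power of $y$ maps $\bigcup_{k=0}^{2n}z^k(Y_1\cup Y_2)$ into its complement. This proves the claim for $J$.

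For $k\neq0$ let $Y_k'\subseteq J'$ be the set of elements whose normal form begins with the two syllables $t_3,y'^{\,k}$. Under left multiplication, $s'$ maps the complement of $Y'_{n+1}$ into $Y'_{n+1}$, and $w_j'^{\,\pm1}$ maps the complement of $Y'_{\mp j}$ into $Y'_{\pm j}$. Non-zero powers of $y'$ map every $Y_k'$ into the set of elements whose first syllable is a power of $y'$. This proves the claim for $J'$.

Let $B=J*_EJ'$, identifying $y$, $s$, $w_j$ with $y'$, $s'$, $w_j'$. This group is infinite and finitely presented. The subgroup $\langle t_1,t_2,t_3\rangle$ contains $y=y'$, hence $J'$, hence every $w_j$, hence every $h_j$. So it equals $B$. Since $s=s'$, the involution $t_3$ is conjugate to $t_2$. In particular $B$ is normally generated by $J$, so it is perfect. The Mayer--Vietoris sequence gives
\[b_2^{(2)}(B)\geq b_1^{(2)}(E)-b_1^{(2)}(J)-b_1^{(2)}(J')\geq \left(n+\tfrac12\right)-d(J)-\tfrac12 .\]
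Take $n>r+d(J)$, and let $Q$ be the universal central extension of $B$. Its kernel $H_2(B;\Z)$ is finitely generated, so $Q$ is finitely presented, and $H_1(Q;\Z)=H_2(Q;\Z)=0$. By Lemma~\ref{relators}, $Q$ needs more than $r$ relators.

As $J$ is acyclic, the inclusion $J\to B$ lifts to $Q$. So $t_1$ and $t_2$ lift to involutions in $I(Q)$, and $t_3$ lifts to a conjugate of the lift of $t_2$. These three involutions generate $Q$ modulo a central subgroup. Since $Q$ is perfect, they generate $Q$. All three lie in $I(Q)$, so $Q$ is inseparable.
\end{proof}

\subsection{Preimages of the diagonal}
From now on
\[U=\langle t_1,t_2,t_3\mid t_1^2,t_2^2,t_3^2\rangle,\qquad \Delta=\{(u,u):u\in U\}\leqslant U\times U .\]

\begin{thm}\label{diagonal}
Let $G$ be finitely presented and residually finite, and let $\pi\colon G\to U\times U$ be a homomorphism whose image has finite index. If $\pi^{-1}(\Delta)$ is finitely generated, then $G$ has Grothendieck subgroups $P$ containing $\ker\pi$ with $d(P)$ arbitrarily large.
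\end{thm}
\begin{proof}
Let $e$ be the index of $\pi(G)$. Given $r$, take $Q=U/N$ as in Proposition~\ref{Qgroups}, and put
\[U\times_QU=\{(x,y):xN=yN\},\qquad P=\pi^{-1}(U\times_QU),\qquad M=\pi^{-1}(N\times N).\]
The fibre product $U\times_QU$ is generated by $\Delta$ and the elements $(x,1)$, where $x$ runs over a finite set normally generating $N$. So its finite index subgroup $\pi(P)$ is finitely generated. The group $P$ is generated by $\pi^{-1}(\Delta)$, which contains $\ker\pi$, and by lifts of generators of $\pi(P)$. Hence $P$ is finitely generated.

The image of $G$ in $Q\times Q$ has finite index, so it is everything by Lemma~\ref{Ibasic}(3). Thus $G/M\cong Q\times Q$ is inseparable and has trivial second homology, and $P/M\cong Q$ is the diagonal, which has infinite index. By Theorem~\ref{D}, $P$ is a Grothendieck subgroup.

Finally, $U\times_QU$ is generated by $d(P)+e$ elements $(x_i,y_i)$. The normal closure of the elements $x_iy_i^{-1}$ in $U$ is contained in $N$. It equals $N$, because $x$ and $y$ agree modulo this normal closure for every $(x,y)\in U\times_QU$. So $Q$ has a presentation with $d(P)+e+3$ relators, and $d(P)>r-e-3$.
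\end{proof}

\begin{remark}\label{notfp}
These subgroups $P$ are not finitely presented. The group $\pi^{-1}(\Delta)$ is finitely generated and has finitely presented image under $\pi$, so $\ker\pi$ is the normal closure in $P$ of a finite set. If $P$ were finitely presented, then $U\times_QU$ would be too. But the latter has a finite index subgroup $F\times_QF$ with $F$ free, and this is not finitely presented by Grunewald's theorem \cite{Gru}, since $Q$ is infinite and not free.
\end{remark}

\section{Finite generation of stabilisers}\label{sec fg}
Let a graph product $G=G_\Gamma$ act on the right on a set $\Omega$, and let $f\colon\Omega\to\Z_{\geq0}$ be a function. For $\omega\in\Omega$ put
\[\low(\omega)=\{v\in V(\Gamma): f(\omega g)<f(\omega)\text{ for some }g\in G_v\}.\]
We regard $G_u\times G_v$ as a graph in which two elements are adjacent if they differ in exactly one coordinate.

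\begin{defn}
A point $\omega\in\Omega$ is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item $\low(\omega)$ is connected and dominating in $\Gamma$; and
\item for every edge $\{u,v\}$ of $\Gamma$, the function $(g,h)\mapsto f(\omega gh)$ on $G_u\times G_v$ attains its minimum on a connected set, and every point outside this set has a neighbour with smaller value.
\end{enumerate}
\end{defn}

\begin{prop}\label{morse}
Suppose that each $G_v$ is finitely generated and has finite orbits on $\Omega$, that the sublevel sets of $f$ are finite, and that all but finitely many points are regular. Then the stabiliser in $G$ of every point of $\Omega$ is finitely generated.
\end{prop}
\begin{proof}
Fix $\omega_0\in\Omega$, with stabiliser $D$. Choose $k\geq f(\omega_0)$ such that every $\omega$ with $f(\omega)>k$ is regular. Let $\calc$ be the Cayley graph of $G$ with respect to $\bigcup_vG_v$, and call $f(\omega_0g)$ the \emph{height} of $g$. Write $\calc_j$ for the subgraph induced by the vertices of height at most $j$. We show that $\calc_k$ is connected.

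Let $g$ have height $j>k$. By (R2), the intersection of $\calc_{j-1}$ with $gG_uG_v$ is connected or empty, for each edge $\{u,v\}$. Also, any two elements of a coset $gG_v$ are adjacent. Since $\low(\omega_0g)$ is connected, $g$ has neighbours in $\calc_{j-1}$, and they all lie in one component $\kappa(g)$ of $\calc_{j-1}$.

Suppose that $g'\in gG_v$ also has height $j$. By (R1) there is some $u\in\low(\omega_0g)$ which is equal or adjacent to $v$. If $u=v$, then $g$ and $g'$ have a common neighbour in $\calc_{j-1}$. Otherwise $j$ is not the least height on $gG_uG_v$, so by (R2) both $g$ and $g'$ have neighbours in the connected set $\calc_{j-1}\cap gG_uG_v$. In either case $\kappa(g)=\kappa(g')$. Hence any path in $\calc_j$ with endpoints in $\calc_{j-1}$ can be replaced by a path in $\calc_{j-1}$. As $\calc$ is connected, so is $\calc_k$.

Let $\Omega_k$ be the finite set of $\omega\in\omega_0G$ with $f(\omega)\leq k$. For each such $\omega$ choose $g_\omega$ with $\omega_0g_\omega=\omega$, taking $g_{\omega_0}=1$. Reading along paths in $\calc_k$ shows that $D$ is generated by the elements $g_\omega xg_{\omega x}^{-1}$ with $x\in\bigcup_v G_v$ and $\omega,\omega x\in\Omega_k$. These form finitely many cosets of the groups $g_\omega\mathrm{Stab}_{G_v}(\omega)g_\omega^{-1}$. Each of these groups is finitely generated, being isomorphic to a finite index subgroup of some $G_v$.
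\end{proof}

\section{Flexibility of right-angled Coxeter groups}\label{sec cox}

\subsection{A combinatorial condition}
\begin{defn}
A \emph{two-sided colouring} of $\Gamma$ consists of disjoint independent sets $L$ and $R$, with partitions $L=L_1\sqcup L_2\sqcup L_3$ and $R=R_1\sqcup R_2\sqcup R_3$ into non-empty parts, such that each of the nine sets $L_i\cup R_j$ is connected and dominating.
\end{defn}

If the nine sets are connected, then every vertex of $L$ has a neighbour in each $R_j$, and symmetrically. So domination only needs to be checked at vertices outside $L\cup R$.

\begin{thm}\label{colouring}
If $\Gamma$ has a two-sided colouring, then $W_\Gamma$ and $A_\Gamma$ are strongly flexible.
\end{thm}
\begin{proof}
Let $G$ be either group. Define $\pi\colon G\to U\times U$ by sending $L_i$ to $(t_i,1)$, $R_j$ to $(1,t_j)$, and the other vertices to the identity. This is a homomorphism because $L$ and $R$ are independent, and it is surjective. Let $G$ act on $\Omega=U$ by $\omega\cdot g=x^{-1}\omega y$, where $\pi(g)=(x,y)$. The stabiliser of $1$ is $\pi^{-1}(\Delta)$. Let $f(\omega)=|\omega|$ be the word length.

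Suppose that $|\omega|\geq2$, and that $\omega$ has first letter $t_i$ and last letter $t_j$. Then $\low(\omega)=L_i\cup R_j$, so (R1) holds. An edge $\{u,v\}$ has at most one endpoint in $L$ and at most one in $R$, and $|t_a\omega t_b|=|t_a\omega|+|\omega t_b|-|\omega|$ for all $a,b$. So $f(\omega gh)$ is the sum of a function of $g\in G_u$ and a function of $h\in G_v$, which gives (R2). The result follows from Proposition~\ref{morse} and Theorem~\ref{diagonal}.
\end{proof}

Theorem~\ref{A} is a consequence of Theorem~\ref{colouring} and the next three propositions.

\subsection{Random graphs}
\begin{prop}\label{random}
For fixed $0<p<1$, the graph $G(n,p)$ has a two-sided colouring with probability tending to $1$.
\end{prop}
\begin{proof}
Put $b=1/(1-p)$, $l=\lfloor0.6\log_bn\rfloor$ and $k=3l$. Order the vertices, fix disjoint sets $V_1,V_2$ of $m=\lfloor n/2\rfloor$ vertices each, and let $X_a$ be the number of independent $k$-subsets of $V_a$. Two uniformly random $k$-subsets of $V_a$ meet in exactly $i$ points with probability at most $(k^2/m)^i$. Since $b^{\binom i2}\leq b^{ik/2}\leq n^{0.9i}$ for $i\leq k$, we get
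\[\frac{\EE[X_a^2]}{\EE[X_a]^2}\leq1+\sum_{i=2}^k\left(\frac{k^2n^{0.9}}{m}\right)^i=1+o(1).\]
So with probability tending to $1$ there are more than $\frac12\EE[X_1]\EE[X_2]$ pairs $(L,R)$ of independent $k$-sets with $L\subseteq V_1$ and $R\subseteq V_2$.

Divide each $k$-set into three consecutive parts of size $l$, and call such a pair \emph{bad} if this is not a two-sided colouring. Fix $L$ and $R$ and condition on their being independent; this does not affect the other edges. The probability that some vertex outside $L\cup R$ has no neighbour in some $L_i\cup R_j$ is at most $9nb^{-2l}=O(n^{-0.2})$. With probability $1-O(l^2(1-p^2)^l)$, any two vertices on the same side of any $L_i\cup R_j$ have a common neighbour on the other side, and then all nine sets are connected. Hence the expected number of bad pairs is $o(\EE[X_1]\EE[X_2])$. By Markov's inequality, with probability tending to $1$ some pair is not bad.
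\end{proof}

\subsection{Hyperbolic examples}
\begin{prop}\label{expander}
A $d$-regular bipartite graph with $d\geq1500$ and second eigenvalue $\lambda<d/8$ has a two-sided colouring.
\end{prop}
\begin{proof}
Let $L$ and $R$ be the two sides, each of size $n$. Colour the vertices independently and uniformly with $1,2,3$. By Hoeffding's inequality, a given vertex has at most $d/4$ neighbours of some colour with probability at most $3e^{-d/72}$. This event is mutually independent of all but fewer than $d^2$ of the other such events, and $3ed^2e^{-d/72}<1$. By the Lov\'asz Local Lemma \cite{AS}, there is a colouring in which every vertex has more than $d/4$ neighbours of each colour. Let $L_i$ and $R_j$ be its colour classes.

For $X\subseteq L$ and $Y\subseteq R$, the number $e(X,Y)$ of edges between them satisfies $|e(X,Y)-d|X||Y|/n|\leq\lambda\sqrt{|X||Y|}$, by the expander mixing lemma \cite{Hae}. If $X\cup Y$ is a component of $L_i\cup R_j$, then
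\[\tfrac d4\max(|X|,|Y|)\leq e(X,Y)\leq\left(\tfrac dn\min(|X|,|Y|)+\lambda\right)\max(|X|,|Y|),\]
so $|X|,|Y|>n/8$. If $X'\cup Y'$ were another component, then the mixing lemma would give $e(X,Y')>0$, which is absurd.
\end{proof}

For a prime $q\geq7$, let $\Gamma_q$ be the bipartite graph whose sides $L$ and $R$ are copies of $\{0,\dots,5\}\times\FF_q$, in which $(x,y)\in L$ is joined to $(a,b)\in R$ when $y=ax+b$.

\begin{prop}\label{explicit}
The graph $\Gamma_q$ has no $4$-cycles and has a two-sided colouring.
\end{prop}
\begin{proof}
Two distinct points of $\FF_q^2$ lie on at most one line, so there are no $4$-cycles. Let $L_i$ and $R_i$ consist of the vertices with first coordinate $2i-2$ or $2i-1$. Put $x=2i-2$ and $a=2j-2$. In $L_i\cup R_j$, the vertex $(x,y)$ is joined through a line of slope $a$ to $(x+1,y+a)$, and from there through a line of slope $a+1$ to $(x,y-1)$. So $L_i\cup R_j$ is a single cycle of length $4q$.
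\end{proof}

\section{Non-chordal graphs}\label{sec nonchordal}

\subsection{Transverse tree decompositions}
Let $T$ and $T'$ be tree decompositions of a graph $\Lambda$. A set of vertices is \emph{inert} if it lies both in a bag of $T$ and in a bag of $T'$.

\begin{defn}
The pair $(T,T')$ is \emph{transverse} if no bag of $T$ or $T'$ is all of $\Lambda$, and $\Lambda\setminus S$ is connected for every inert set $S$.
\end{defn}

In this case $\Lambda\setminus S$ is also dominating: if $v\in S$ had no neighbour outside $S$, then the inert set $S\setminus\{v\}$ would have disconnected complement. For a component $C$ of $\Gamma\setminus\Lambda$, write $\partial C$ for the set of vertices of $\Lambda$ with a neighbour in $C$.

\begin{prop}\label{transverse}
If $\Gamma$ is not chordal, then it has an induced subgraph $\Lambda$ with a transverse pair of tree decompositions such that $\partial C$ is inert for every component $C$ of $\Gamma\setminus\Lambda$.
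\end{prop}
\begin{proof}
Let $v_0,\dots,v_{n-1}$ be an induced cycle with $n\geq4$. It has a tree decomposition along a path with bags $\{v_0,v_i,v_{i+1}\}$ for $1\leq i\leq n-2$, and rotating by one step gives a second. A non-adjacent pair in a bag of the first contains $v_0$, and one in a bag of the second contains $v_1$. So inert sets are cliques, and the pair is transverse.

We may therefore take a maximal induced subgraph $\Lambda$ admitting a transverse pair $(T,T')$. Suppose that some $\partial C$ is not inert. After exchanging $T$ and $T'$ if necessary, there is then a path $a,u_1,\dots,u_m,b$ with $a,b\in\Lambda$, with $T_a\cap T_b=\emptyset$, and with all $u_i$ outside $\Lambda$. Choose such a path with $m$ minimal; note that $m\geq1$. By minimality, $u_1,\dots,u_m$ is an induced path. Moreover, if $w\in\Lambda$ is adjacent to $u_i$, then
\begin{equation}\label{ear}
T_w\cap T_a\neq\emptyset\ \text{ if }i<m,\qquad T_w\cap T_b\neq\emptyset\ \text{ if }i>1 .
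\end{equation}

We extend the pair to $\Lambda^+=\Lambda\cup\{u_1,\dots,u_m\}$. Put $T'_{u_i}=T'$ for all $i$. Choose an edge $e$ of $T$ whose removal separates $T_a$ from $T_b$. Subdivide it into a path $x_0,\dots,x_m$, with $x_0$ on the side of $T_a$. The subtrees which contained $e$ now contain this path. Let $T_{u_i}$ be the edge $[x_{i-1},x_i]$, together with the whole side of $e$ containing $T_a$ if $i=1$, and the whole side containing $T_b$ if $i=m$. By \eqref{ear}, this is a tree decomposition of $\Lambda^+$.

Every new bag meets $\Lambda$ in a subset of an old bag, so it is not all of $\Lambda^+$. If $S$ is inert for the new pair, then $S\cap\Lambda$ is inert for the old one, so $\Lambda\setminus S$ is connected. Also, a bag of the new $T$ meets the path $a,u_1,\dots,u_m,b$ in at most two vertices, and these are consecutive. So each $u_i\notin S$ is joined to $a$ or $b$ outside $S$. Thus the new pair is transverse, contradicting maximality.
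\end{proof}

\subsection{A map to \texorpdfstring{$U\times U$}{UxU}}
Fix a graph $\Lambda$ with a transverse pair $(T,T')$. Let $\cale$ be the disjoint union of the edge sets of $T$ and $T'$, and let $\cale_v$ consist of the edges lying in neither $T_v$ nor $T'_v$. Put $N=6^{|\cale|}$. Let $G=G_\Lambda$ be a graph product of finitely generated groups, and suppose that each $G_v$ has a finite quotient $\Phi_v$ of order at least $N$. Let $G_0$ be the kernel of $G\to\Phi=\prod_v\Phi_v$.

\begin{prop}\label{themap}
There is a homomorphism $\pi\colon G_0\to U\times U$ such that
\begin{enumerate}
\item $G_0\cap gG_Sg^{-1}\leqslant\ker\pi$ for all $g\in G$ and all inert sets $S$;
\item the image of $\pi$ has finite index;
\item $\pi^{-1}(\Delta)$ is finitely generated.
\end{enumerate}
\end{prop}
\begin{proof}
Choose surjective functions $c_v\colon\Phi_v\to(\Z/6)^{\cale_v}$, which need not be homomorphisms, and extend their values by zero to $\cale$. The \emph{label} of $e\in\cale$ at $\phi=(\phi_v)\in\Phi$ is the generator $t_i$ of $U$ determined by
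\[\sum_v c_v(\phi_v)_e\in\{2i-2,\,2i-1\}\subseteq\Z/6 .\]
Changing $\phi_v$ does not affect the labels outside $\cale_v$, and it can produce any labels on $\cale_v$.

A \emph{state} is a triple $\sigma=(\phi,\alpha,\alpha')$, where $\phi\in\Phi$, and $\alpha$ and $\alpha'$ map the nodes of $T$ and $T'$ to $U$. We require $\alpha(y)=\alpha(x)t_i$ whenever $[x,y]$ is an edge of $T$ with label $t_i$ at $\phi$, and likewise for $\alpha'$. Thus $\alpha$ and $\alpha'$ send edges to edges in the Cayley tree of $U$, and each is determined by $\phi$ and its value at one node. The group $U\times U$ acts freely on the set $\Sigma$ of states, by left multiplication on $\alpha$ and $\alpha'$, with quotient $\Phi$.

Let $g\in G_v$ act on the right of $\Sigma$ by replacing $\phi_v$ with $\phi_vg$, while keeping $\alpha|_{T_v}$ and $\alpha'|_{T'_v}$ fixed. If $u$ and $v$ are adjacent, then $G_u$ and $G_v$ commute on $\Phi$, and both preserve the values of $\alpha$ on $T_u\cap T_v\neq\emptyset$ and of $\alpha'$ on $T'_u\cap T'_v\neq\emptyset$. So they commute on $\Sigma$. We obtain an action of $G$ which commutes with that of $U\times U$. Fix a state $\sigma_0$, and define a homomorphism $\pi$ by $\sigma_0g=\pi(g)\sigma_0$ for $g\in G_0$.

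If $S$ is inert, then $G_S$ preserves the values of $\alpha$ and $\alpha'$ at some pair of nodes. So $G_0\cap G_S$ fixes every state. As $G_0$ is normal, this proves (1).

For the other two items we use the following notion. Let $k$ bound the numbers of nodes of $T$ and $T'$, and let $o\in U$ be at distance more than $k$ from the image of $\alpha$. We say that $\alpha$ \emph{falls from} a subtree $Y\subseteq T$ if $d(\alpha(\cdot),o)$ decreases along every edge outside $Y$, when the edge is directed away from $Y$. We use the same term for $\alpha'$. Each vertex of the Cayley tree other than $o$ has exactly one neighbour closer to $o$. This gives the first of two observations.
\begin{enumerate}[(a)]
\item Among the extensions of $\alpha|_Y$ to $T$ which send edges to edges, exactly one falls from $Y$. It is the unique one minimising $\sum_xd(\alpha(x),o)$.
\item If $\alpha$ falls from $Y_1$ and $Y_2$, then $Y_1\cap Y_2\neq\emptyset$, and $\alpha$ falls from $Y_1\cap Y_2$.
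\end{enumerate}
For (b), the distance would have to decrease in both directions along an edge separating $Y_1$ from $Y_2$; and an edge outside $Y_1\cap Y_2$ is outside $Y_1$ or $Y_2$.

We now prove (2). Suppose that the image of $\alpha$ is at distance more than $k$ from $o=1$. No node lies in every $T_v$, so by (b) there is some $v$ such that $\alpha$ does not fall from $T_v$. By (a), an element of $G_v$ decreases $\sum_xd(\alpha(x),1)$ while leaving the labels on $T'$, and hence $\alpha'$, unchanged. Repeating this, and then doing the same for $\alpha'$, we move any state into a fixed finite set. So $G$ has finitely many orbits on $\Sigma$. Since $G$ is transitive on $\Phi$, these orbits correspond to the cosets of $\pi(G_0)$ in $U\times U$.

To prove (3), let $\Omega=\Delta\backslash\Sigma$. The stabiliser in $G$ of the class of $\sigma_0$ is $\pi^{-1}(\Delta)$, and each $G_v$ has finite orbits. The function
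\[f(\phi,\alpha,\alpha')=\sum_{x\in T}\sum_{x'\in T'}d(\alpha(x),\alpha'(x'))\]
is defined on $\Omega$ and has finite sublevel sets. All but finitely many points of $\Omega$ come from states $\sigma$ in which the images of $\alpha$ and $\alpha'$ are more than $10k$ apart. By Proposition~\ref{morse}, it suffices to show that these points are regular.

Choose a vertex $o$ within distance one of the midpoint of the geodesic between the two images. Acting by $G_uG_v$, where $\{u,v\}$ is an edge, keeps each image within distance $k$ of its original position. So on all of these states $o$ separates the two images, and
\[f=|T'|\sum_{x\in T}d(\alpha(x),o)+|T|\sum_{x'\in T'}d(\alpha'(x'),o),\]
where $|T|$ and $|T'|$ count nodes. The orbit $\sigma G_v$ realises every pair of extensions of $\alpha|_{T_v}$ and $\alpha'|_{T'_v}$. By (a), $v\notin\low(\sigma)$ if and only if $\alpha$ falls from $T_v$ and $\alpha'$ falls from $T'_v$. By (b) and the Helly property, the set of these $v$ is inert. Transversality now gives (R1).

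Fix an edge $\{u,v\}$, and consider a state in $\sigma G_uG_v$ at which $f$ cannot be decreased by $G_u$ or by $G_v$. By (b), its two maps fall from $T_u\cap T_v$ and from $T'_u\cap T'_v$. The restrictions to these subtrees are constant on $\sigma G_uG_v$, so by (a) the state minimises $f$ on $\sigma G_uG_v$. This is the second half of (R2). It also shows that the minimising states are exactly those with certain prescribed labels on $\cale_u\cup\cale_v$. Writing $\xi=c_u(\phi_ug)$ and $\eta=c_v(\phi_vh)$, the minimising pairs $(g,h)$ are therefore defined by conditions
\[\xi_e+\eta_e\in\{w_e,\,w_e+1\}\qquad(e\in\cale_u\cup\cale_v)\]
for some constants $w_e\in\Z/6$. If $e$ lies in only one of $\cale_u$ and $\cale_v$, then this is a condition on one variable. If $e$ lies in both, then its solutions form a staircase in $(\Z/6)^2$, which is connected under changing one of $\xi_e,\eta_e$ at a time. Treating the edges $e$ in turn, we can join any two solutions $(\xi,\eta)$ through solutions, changing only $\xi$ or only $\eta$ at each step. As $c_u$ and $c_v$ are surjective, the minimising set in $G_u\times G_v$ is connected. This proves (R2).
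\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{C}]
Take $\Lambda$, $T$ and $T'$ from Proposition~\ref{transverse}, and let $N=6^{|\cale|}$. Each vertex group is residually finite and has at least $N$ elements, so it has a finite quotient of order at least $N$. By Proposition~\ref{themap} and Theorem~\ref{diagonal}, the group $G_0\leqslant G_\Lambda$ has Grothendieck subgroups $P\geqslant\ker\pi$ with $d(P)$ arbitrarily large.

Let $G_1$ be the kernel of $G_\Gamma\to G_\Lambda\to\Phi$, where the first map is the retraction. The graph $\Gamma$ has a star-shaped tree decomposition, with central bag $\Lambda$ and one leaf $C\cup\partial C$ for each component $C$ of $\Gamma\setminus\Lambda$. Consider the action of $G_1$ on the associated Bass--Serre tree. The group $G_\Lambda$ maps onto $\Phi$, and $G_{C\cup\partial C}$ has the same image in $\Phi$ as $G_{\partial C}$. So the quotient graph is again a star. Its central group is $G_0$. Its leaf groups $B_i=G_1\cap g_iG_{C_i\cup\partial C_i}g_i^{-1}$, where $g_i\in G_\Lambda$, are finitely generated. Its edge groups $G_0\cap g_iG_{\partial C_i}g_i^{-1}$ lie in $\ker\pi$, and hence in $P$, by Proposition~\ref{themap}(1).

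Let $P^+$ be generated by $P$ and the $B_i$. By the normal form theorem, $P^+$ is the fundamental group of the same star of groups with $G_0$ replaced by $P$. Every homomorphism from $P$ to a finite group extends uniquely to $G_0$, so every homomorphism from $P^+$ to a finite group extends uniquely to $G_1$. The retraction $G_1\to G_0$ maps $P^+$ onto $P$. Hence $P^+\neq G_1$ and $d(P^+)\geq d(P)$. Thus $G_1$ is strongly flexible.
\end{proof}

\section{Chordal graphs}\label{sec chordal}
Let $\Gamma$ be chordal and put $A=A_\Gamma$. A tree decomposition into cliques gives an action of $A$ on a tree $X$, without inversions, whose vertex stabilisers are finitely generated free abelian groups that embed in $A^{\mathrm{ab}}$. Each finitely generated subgroup $H\leqslant A$ acts cocompactly on some subtree of $X$. Let $r(H)$ be the largest rank of the stabiliser in $H$ of a vertex of $X$. This maximum is attained on any $H$-invariant subtree, because nearest point projection to the subtree is equivariant.

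\subsection{Thick subgroups}
Call $H$ \emph{thick} if it is not cyclic and acts cocompactly on a subtree $X_H\subseteq X$ in which every edge has non-trivial stabiliser. The subtree may be a single vertex, and all its vertex stabilisers are non-trivial. For an arbitrary finitely generated $H$, take a cocompact subtree and collapse the edges with non-trivial stabiliser. This shows that
\begin{equation}\label{grushko}
H=H_1*\dots*H_k*F,
\end{equation}
where $k\geq0$, each $H_i$ is thick, and $F$ is free of finite rank.

\begin{lemma}\label{thick}
Let $K\leqslant H\leqslant A$ with $K$ thick. Suppose that $H$ acts on a tree without inversions, or that $\widehat H$ acts on a profinite tree, with trivial edge stabilisers. Then $K$ fixes a vertex.
\end{lemma}
\begin{proof}
We first find a subgroup $Z\cong\Z^2$ of $K$ which meets some vertex stabiliser $K_x$, with $x\in X_K$, non-trivially. This is clear if $r(K)\geq2$. Otherwise the vertex stabilisers in $X_K$ are infinite cyclic and commensurable. As $K$ is not cyclic, it fixes no vertex of $X$, so it contains a hyperbolic element $g$. For $1\neq z\in K_x$ we have $gz^ag^{-1}=z^b$ with $a,b\neq0$. Passing to $A^{\mathrm{ab}}$ gives $a=b$, and we take $Z=\langle g,z^a\rangle$.

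In the given action a non-trivial element fixes at most one vertex. If it fixes one, then its whole centraliser fixes that vertex. The group $Z$, or its closure in the profinite case, cannot act freely, by Proposition~\ref{proftrees}(3) and (4). So $Z$ fixes a vertex $\xi$, and hence so does $K_x$. Stabilisers of adjacent vertices of $X_K$ are abelian and intersect non-trivially, so they all fix $\xi$. For $h\in K$, the non-trivial group $K_{hx}$ fixes both $\xi$ and $h\xi$. Thus $h\xi=\xi$.
\end{proof}

\subsection{Grothendieck rigidity}
\begin{thm}\label{rigid}
Every finitely generated subgroup $H\leqslant A$ is Grothendieck rigid.
\end{thm}
\begin{proof}
Let $P\leqslant H$ be finitely generated, with $\widehat P\to\widehat H$ an isomorphism. We show that $P=H$ by induction on $r(H)$. For each value of $r(H)$ we treat the thick case first; it does not occur when $r(H)=0$.

\emph{Step 1: $P$ and $H$ are thick.} The vertex and edge stabilisers of $P$ in $X_P$ and of $H$ in $X_H$ fall into finitely many conjugacy classes, and each has infinite image in $A^{\mathrm{ab}}$. So some homomorphism $\varphi\colon A\to\Z$ is non-zero on all of them. Then $H_\varphi=H\cap\ker\varphi$ acts cocompactly on $X_H$ with finitely generated stabilisers. Hence it is finitely generated, and $r(H_\varphi)<r(H)$. In the same way $P_\varphi=P\cap\ker\varphi$ is finitely generated. By density $\varphi(P)=\varphi(H)$. The isomorphism $\widehat{P_\varphi}\rtimes\widehat\Z\to\widehat{H_\varphi}\rtimes\widehat\Z$ therefore restricts to an isomorphism $\widehat{P_\varphi}\to\widehat{H_\varphi}$. By induction $P_\varphi=H_\varphi$, so $P=H$.

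\emph{Step 2: matching the factors.} In general, decompose $H$ as in \eqref{grushko}, and similarly $P=P_1*\dots*P_l*F'$. Identify $\widehat P$ with $\widehat H$, and let $\mathbf X$ be the profinite tree which Proposition~\ref{proftrees}(1) associates to the decomposition of $P$. By Lemma~\ref{thick}, every conjugate of an $H_i$ fixes a vertex of $\mathbf X$, and so does its closure.

Applying Lemma~\ref{thick} to the Bass--Serre tree of \eqref{grushko}, each $P_j$ lies in a conjugate $K$ of some $H_i$, by an element of $H$. The group $\widehat{P_j}$ fixes a unique vertex of $\mathbf X$ and is the full stabiliser of that vertex. Since $\widehat{P_j}\leqslant\widehat K$ and $\widehat K$ fixes a vertex, we get $\widehat{P_j}=\widehat K$. By Step 1, $P_j=K$.

We claim that each conjugate $K$ of an $H_i$ either lies in $P$ or meets $P$ trivially. Let $1\neq x\in P\cap K$. As $x$ fixes a vertex of $\mathbf X$, it is conjugate in $\widehat P$ into some $\widehat{P_j}$. Suppose that it is not conjugate in $P$ into any $P_j$. Choose finite quotients of the $P_j$ in which the syllables of a cyclically reduced conjugate of $x$ survive. In the resulting virtually free quotient of $P$, the image of $x$ has infinite order, yet it is conjugate in the profinite completion into a finite group. This contradicts residual finiteness. So $x$ lies in a $P$-conjugate of some $P_j$, which is also a conjugate of a factor of \eqref{grushko}. Distinct conjugates of factors intersect trivially, so this conjugate is $K$, and the claim follows.

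\emph{Step 3: separating $P$.} We finish with the argument of M.~Hall and Burns \cite{Bur}. Suppose that $h\in H\setminus P$. By Step 2, every orbit of $H_i$ on $P\backslash H$ is a point or is free. Write $h$ and a finite set of generators of $P$ as words in $\bigcup_iH_i$ and a basis of $F$. Let $\Omega_0\subseteq P\backslash H$ be the finite set consisting of the coset $P$ and the points visited when these words are read from it.

By residual finiteness there are finite index normal subgroups $N_i\trianglelefteq H_i$ such that $\Omega_0$ embeds in each of the finite $H_i$-sets $\Omega_i=\Omega_0H_i/N_i$. Let $\Omega$ be the union of $\Omega_0$ and the $\Omega_i$, glued along $\Omega_0$, and let $H_i$ act trivially outside $\Omega_i$. Each basis element of $F$ defines a partial bijection of $\Omega_0$, which we extend to a permutation of $\Omega$. This defines an action of $H$ on a finite set, in which our words trace the same paths as before. So $P$ fixes a point that $h$ moves. This contradicts the density of $P$ in $\widehat H$.
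\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{rigid} shows that (1) implies (2). It is immediate that (2) implies (3) and that (3) implies (4). Theorem~\ref{C}, with infinite cyclic vertex groups, shows that (4) implies (1).
\end{proof}

\end{document}
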